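\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[hmargin=.8in,vmargin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\mb}{\mathbf}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\n}{\nonumber}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\GL}{\mathcal{G}^{\rm (L)}}
\newcommand{\GR}{\mathcal{G}^{\rm (R)}}
\newcommand{\order}[1]{\mathcal{O}(#1)}

\begin{document}

\title{\Large\textbf{Inflation Correlators beyond the Soft Limit:\\ Exact Factorization of Nonlocal Signals at All Loop Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlocal signal of a massive inflation correlator is known to factorize at leading order in the soft momentum. We prove an exact version of this theorem. It covers regulated scalar graphs with any number of loops and generic principal-series masses, provided that every vertex carries an external leg. The complete nonlocal signal equals the known universal factor times an average of the product of the left and right subgraphs. The average runs over a compact set of complex momenta with an elementary weight, and the rest of the graph is analytic in the soft momentum. At one loop we give an explicit domain of finite momentum ratios in which the formula converges for every polygon. For the bubble, triangle, and box, a contour deformation extends it to every non-coplanar physical configuration. As applications, we derive a universal subleading factorization formula and the full angular decomposition of the box signal. A scalar box exchanges every helicity, and we find the leading coefficient of each in closed form.
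\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Particles with masses near the inflationary Hubble scale leave logarithmic oscillations in the correlators of primordial fluctuations. These oscillations are the observables of cosmological collider (CC) physics \cite{Chen:2009zp,Arkani-Hamed:2015bza}. A particle that couples to the inflaton only in pairs first contributes through a loop, so signals from massive loops are needed in many models.

The general result on such signals is the factorization theorem of Qin and Xianyu \cite{Qin:2023bjk}. When the momentum $\mb P$ exchanged between two parts of a 1-loop graph tends to zero, the leading term that is nonanalytic in $\mb P$ is a product of a left tree graph, a right tree graph, and a universal bubble signal. The same authors extended this statement to arbitrary loop order \cite{Qin:2023nhv}. Both theorems give the first term of an expansion in $P=|\mb P|$. An oscillation in $\log P$, however, must be followed over a finite range of $P$, and it is least suppressed where $P$ is comparable to the other momenta.

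In this work we determine the entire nonanalytic part, called the \emph{nonlocal signal}. The result is the leading-order formula with one replacement,
\begin{equation}
\GL\,\GR\big|_{\text{cut momenta}\,=\,0}\quad\longrightarrow\quad\big\la\GL\,\GR\big\ra ,
\end{equation}
where the bracket is a normalized integral over complex momenta of the cut lines. Its domain is compact, and its weight depends only on the masses of those lines.

\paragraph{Outline of this work.} The results are the following.
\begin{description}
\item[1. Exact factorization (Sec.\ \ref{sec_thm})] Theorem 1 gives the nonlocal signal to all orders in $P$, for any number of loops and cut lines, and shows that the remainder is analytic. In particular, the soft expansion of the signal converges. A corollary gives the correction through relative order $P^2$ for all these graphs.
\item[2. Finite momentum ratios (Sec.\ \ref{sec_finite})] At one loop the average is an integral over a triangle and an angle. Theorem 2 gives a geometric condition for its convergence for every polygon. For the bubble, triangle, and box it covers all non-coplanar configurations.
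\item[3. Bubble, triangle, and box (Sec.\ \ref{sec_4pt})] We express the box signal for the coupling $\varphi'\sigma^2$ as a convergent sum over helicities, and find its complete $\order{k_s^2}$ correction and the leading term of each helicity.
\end{description}

\paragraph{Comparison with existing results.}
Besides the leading term, Ref.\ \cite{Qin:2023bjk} gives an order-by-order algorithm in Mellin space and computes first corrections for 4-point graphs. We use those corrections as checks. The absence of time ordering across the cut was established in \cite{Tong:2021wai,Qin:2023bjk,Qin:2023nhv}; see also \cite{Ema:2024hkj}.

Results to all orders exist for particular topologies. The bubble is known completely \cite{Xianyu:2022jwk,Qin:2024gtr,Liu:2026}, and two-vertex graphs with more lines are treated in \cite{McCune:2026b}. For the triangle, the leading bispectrum signal was found in \cite{Qin:2026}. It was followed by Mellin-Barnes representations and signals at general shapes \cite{McCune:2026a,McCune:2026b}, a spectral representation \cite{Chen:2026}, and a complete series solution \cite{Xianyu:2026}. These works also treat local signals or backgrounds, which we do not compute. For the box, Ref.\ \cite{McCune:2026b} reports closed forms only in limits. To our knowledge, an exact factorization formula for general topology has not been given, even at one loop.

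The closest relative of our formula is the AdS Cutkosky rule \cite{Meltzer:2020qbr}, applied to the inflationary wavefunction in \cite{Meltzer:2021zin}. There, at timelike boundary momentum, cut lines become normalizable modes integrated over the forward cone. We show that the same kind of phase space, placed at complex spatial momenta, computes each oscillating branch of an in-in correlator at physical kinematics. Our separation of soft and hard loop momenta follows the idea of \cite{Qin:2023bjk} and of the method of regions \cite{Beneke:1997zp}. The integrals over the cone go back to Riesz \cite{Riesz}.

\paragraph{Notations and conventions.}
We set the Hubble parameter to 1 and use the Schwinger-Keldysh (SK) rules of \cite{Chen:2017ryl}, with conformal time $\tau<0$ and branch indices $\sa,\sbb=\pm$. A scalar of mass $m>3/2$ has $\wt\nu=\sqrt{m^2-9/4}$. For a complex vector $\mb q$ we write $q=\sqrt{\mb q\cdot\mb q}$ with the principal root, and $\|\cdot\|$ is the Hermitian norm. Also $k_{12}=k_1+k_2$, $(a)_n$ is the Pochhammer symbol, and $\lesssim$ denotes an inequality up to a constant factor.

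\section{Exact Factorization Theorem}
\label{sec_thm}

\subsection{Factorization theorem}

\paragraph{Specification of the graph.}
Take a connected graph with vertices $v=1,\dots,V$, whose lines $e$ are scalars with $\wt\nu_e>0$. Every vertex carries at least one external leg, so the graph is \emph{bulk-free} in the language of \cite{Qin:2023nhv}. An external conformal scalar, or a time-differentiated massless scalar, contributes a constant times $\tau e^{\ii\sa k\tau}$. Dropping constants and symmetry factors, the graph is
\begin{equation}
\label{eq_G}
\mathcal G=\int\prod_{\text{loops}}\frac{\di^3\bm\ell}{(2\pi)^3}\,W,\qquad
W=\sum_{\{\sa_v\}}\int\prod_v\Big[\di\tau_v\,\ii\sa_v(-\tau_v)^{p_v}e^{\ii\sa_vE_v\tau_v}\Big]\prod_e\Big[D^{(\wt\nu_e)}_{\sa\sbb}(\ell_e)\,e^{-\ell_e^2/\Lambda^2}\Big].
\end{equation}
Each propagator carries the times and SK indices of its endpoints. The external momentum entering $v$ is $\mb K_v$, and $E_v>0$ is the sum of the magnitudes of the external momenta at $v$. We treat $E_v$ and $\mb K_v$ as independent variables. If $n_v$ lines end at $v$, we assume the late-time convergence condition
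\begin{equation}
\label{eq_IR}
\lambda_v\equiv\re p_v+1+\tfrac32n_v>0 .
\end{equation}
The Gaussian is an ultraviolet regulator. Its removal is discussed in Sec.\ \ref{sec_disc}.

\paragraph{Propagators.}
We implement the Bunch-Davies condition by rotating each time contour to $-\tau_v=e^{-\ii\pi\sa_v/2}z_v$ with $z_v>0$ \cite{Sleight:2021plv,DiPietro:2021sjt}. Then $e^{\ii\sa_vE_v\tau_v}=e^{-E_vz_v}$. For either choice of $\mu=\pm\ii\wt\nu$, the propagator is
\begin{equation}
\label{eq_Drot}
D_{\sa\sbb}(\ell)=(-\tau_1)^{3/2}(-\tau_2)^{3/2}\Big[\frac{e^{\ii\pi\mu(\sa+\sbb)/2}}{\pi}\mathrm K_\mu(\ell z_1)\mathrm K_\mu(\ell z_2)+\ii\sa\,\delta_{\sa\sbb}\,\mathrm K_\mu(\ell z_>)\mathrm I_\mu(\ell z_<)\Big],
\end{equation}
where $z_>$ and $z_<$ are the larger and smaller of $z_1,z_2$. Bessel functions of imaginary order are bounded near the origin. Together with their large-argument behavior, this gives
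\begin{equation}
\label{eq_Dbound}
|D_{\sa\sbb}(\ell)|\lesssim\frac{(z_1z_2)^{3/2}\,e^{-|z_1-z_2|\re\ell}}{\sqrt{(1+|\ell|z_1)(1+|\ell|z_2)}},\qquad\re\ell>0 .
\end{equation}
We also need the modes of definite late-time scaling,
\begin{equation}
\label{eq_f}
f_\mu(q,\tau)=(-\tau)^{3/2+\mu}j_\mu(qz),\qquad j_\mu(w)={}_0\mathrm F_1\Big(;1+\mu;\frac{w^2}4\Big),\qquad|j_\mu(w)|\lesssim e^{|\re w|}.
\end{equation}
They are entire in $\mb q$, and the bound follows from Poisson's integral for $\mathrm I_\mu$. Expressing $\mathrm K_\mu$ through $\mathrm I_{\pm\mu}$ in \eqref{eq_Drot} yields
\begin{equation}
\label{eq_Dsplit}
D_{\sa\sbb}(q)=\sum_{\mu=\pm\ii\wt\nu}\frac{\Gamma^2(-\mu)}{4\pi}\Big(\frac q2\Big)^{2\mu}f_\mu(q,\tau_1)f_\mu(q,\tau_2)+D^{\rm loc}_{\sa\sbb}(q).
\end{equation}
The local part $D^{\rm loc}$ is a combination of the products $f_{\mu}(q,\tau_1)f_{-\mu}(q,\tau_2)$. Its coefficients depend on the SK indices and the time ordering, but not on $q$.

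\paragraph{Channels and subgraphs.}
A \emph{channel} is a partition of the vertices into two sets L and R, each spanning a connected subgraph. Its momentum is $\mb P=\sum_{v\in\rm L}\mb K_v$. The $D$ lines joining L to R are the \emph{cut lines}. They carry momenta $\mb q_1,\dots,\mb q_D$ from L to R, with $\sum_i\mb q_i=\mb P$.

For each choice $\bm\mu=(\mu_1,\dots,\mu_D)$ with $\mu_i=\pm\ii\wt\nu_i$, the left subgraph $\GL_{\bm\mu}$ is defined by \eqref{eq_G} for the vertices and lines in L, with one addition for every cut line $i$. At the left endpoint $v$ of that line, we subtract $\mb q_i$ from $\mb K_v$ and insert $f_{\mu_i}(q_i,\tau_v)e^{-q_i^2/2\Lambda^2}$. The right subgraph $\GR_{\bm\mu}$ is defined in the same way, with $\mb q_i$ added. We will see that both extend holomorphically to small complex $\mb q_i$.

\paragraph{The phase-space average.}
For real $\mb P\neq\mb 0$, consider the complex momenta
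\begin{equation}
\label{eq_PS}
\mb q_i=x_i\mb P+\ii P\,\mb b_i,\qquad\mb b_i\perp\mb P,\qquad x_i\geq|\mb b_i|,\qquad\sum_ix_i=1,\qquad\sum_i\mb b_i=\mb 0,
\end{equation}
with real $x_i$ and $\mb b_i$. This set is compact. On it the cut energies are real: $q_i=r_iP$, where $r_i=(x_i^2-\mb b_i^2)^{1/2}$. Define
\begin{align}
M&=\tfrac32(D-1)+\mu_1+\cdots+\mu_D,\\
\label{eq_avg}
\la F\ra_{\bm\mu}&=2\pi\Gamma(2+2M)\int\limits_{x_i\geq|\mb b_i|}\prod_{i=1}^D\frac{\di x_i\,\di^2\mb b_i\;r_i^{2\mu_i}}{2\pi\Gamma(2+2\mu_i)}\;\delta\Big(1-\sum_ix_i\Big)\,\delta^2\Big(\sum_i\mb b_i\Big)F(\mb q_1,\dots,\mb q_D).
\end{align}
The proof will show that $\la1\ra_{\bm\mu}=1$.

\paragraph{Theorem 1 (Exact factorization).}
\emph{Consider a configuration at which the momentum $\mb P$ of one channel vanishes, while all other channel momenta are nonzero. If $D$ is odd, assume that no sum $\pm\wt\nu_1\pm\cdots\pm\wt\nu_D$ vanishes. Then, in a neighborhood of this configuration,}
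\begin{equation}
\label{eq_main}
\boxed{\;\mathcal G=\sum_{\mu_i=\pm\ii\wt\nu_i}\mathcal M_{\bm\mu}(P)\,\Big\la\GL_{\bm\mu}\,\GR_{\bm\mu}\Big\ra_{\bm\mu}+\mathcal G_{\rm an},\;}
\end{equation}
\emph{where}
\begin{equation}
\label{eq_melon}
\mathcal M_{\bm\mu}(P)=\frac{\pi^{3/2}\,\Gamma(-M)}{\Gamma(\frac32+M)}\Big(\frac P2\Big)^{2M}\prod_{i=1}^D\frac{\Gamma(-\mu_i)\Gamma(\frac32+\mu_i)}{4\pi^{5/2}} .
\end{equation}
\emph{The remainder $\mathcal G_{\rm an}$ and each average are analytic in all $E_v$ and all components of the $\mb K_v$, including at $\mb P=\mb 0$.}

\medskip
We denote the sum in \eqref{eq_main} by $\mathcal G_{\rm NL}$. The assumption on the masses says that $M\notin\mathbb Z$, which is automatic for even $D$. Setting $\mb q_i=\mb 0$ inside the average gives the leading-order factorization of \cite{Qin:2023bjk,Qin:2023nhv}. In particular, for $D=2$, Eq.\ \eqref{eq_melon} is the bubble signal of \cite{Qin:2023bjk}. Terms with $\sum_i\mu_i=0$ contain an odd power of $|\mb P|$. They do not oscillate, but we keep them because they are nonanalytic in the vector $\mb P$.

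\subsection{Proof}

\paragraph{Outline.} There are five steps.
\begin{enumerate}
\item \emph{Routing.} A region of the loop integral is analytic if a change of the external momenta can be sent through lines of nonzero momentum.
\item \emph{The soft region.} This leaves only a neighborhood of $\mb q_1=\cdots=\mb q_D=\mb 0$, and only the nonlocal parts of the cut propagators.
\item \emph{Scaling.} The remaining integral is an analytic function plus a convergent sum of homogeneous functions of $\mb P$.
\item \emph{The homogeneous terms.} These are evaluated by a Fourier transform.
\item \emph{Resummation.} A Laplace transform identifies them with the moments of \eqref{eq_avg}.
\end{enumerate}

\paragraph{Routing.}
Fix reference vertex momenta, and let $A_0$ be the affine space of line momenta $\bm\ell=(\bm\ell_e)$ allowed by momentum conservation. A \emph{routing} $\mathsf R$ is a linear rule that assigns, to a change $\kappa$ of the vertex momenta, a change $(\mathsf R\kappa)_e$ of the line momenta that preserves conservation. Each spanning tree $T$ defines a routing $\mathsf R_T$ that vanishes off $T$. Weighted averages of routings are routings.

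Let $\mathsf R(\bm\ell)$ be a smooth field of routings on $A_0$, bounded together with its first derivatives. For small real $\kappa$, the map $\Phi_\kappa(\bm\ell)=\bm\ell+\mathsf R(\bm\ell)\kappa$ differs from a translation by a map with small Lipschitz constant. It is therefore a diffeomorphism onto the new space of line momenta, and for $X\subset A_0$,
\begin{equation}
\label{eq_cov}
\int_{\Phi_\kappa(X)}W=\int_X\det(\partial\Phi_\kappa)\;W\big(\Phi_\kappa(\bm\ell)\big).
\end{equation}
Call $\mathsf R$ \emph{admissible on $X$} if there is a $\delta>0$ such that, on $X$, it sends nothing through a line with $\ell_e\leq\delta$.

For an admissible field, the right side of \eqref{eq_cov} is holomorphic in small complex $\kappa$ and in the $E_v$. Indeed, lines with $\ell_e\leq\delta$ do not depend on $\kappa$. Every other line is shifted by a vector of norm less than $\delta/4$, so its squared momentum has real part at least $\ell_e^2/2$. Its propagator is then holomorphic and obeys \eqref{eq_Dbound}. The time integrals converge uniformly by \eqref{eq_IR}, the Jacobian is a polynomial in $\kappa$ with bounded coefficients, and the Gaussians control large momenta.

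To construct such a field, fix a smooth $\eta$ with values in $[0,1]$, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Set
\begin{equation}
\label{eq_R}
\mathsf R(\bm\ell)=\frac{\sum_Tw_T\,\mathsf R_T}{\sum_Tw_T},\qquad w_T=\prod_{e\in T}\eta(\ell_e/\delta).
\end{equation}
The denominator is at least 1 if the lines with $\ell_e\geq2\delta$ connect the graph. Otherwise the remaining lines contain a minimal disconnecting set, and such a set consists of the cut lines of a channel. For small $\delta$, that channel must have zero momentum. Hence \emph{a graph is analytic wherever no channel momentum vanishes}.

\paragraph{The soft region.}
Now take the configuration of the theorem as the reference. At $\mb q_i=\mb 0$, no channel of the left subgraph has zero momentum. If ${\rm L}_1|{\rm L}_2$ were such a channel, both parts would receive zero total momentum. One of them, say ${\rm L}_2$, is adjacent to R. Then ${\rm L}_1|{\rm L}_2\cup{\rm R}$ would be a second channel of the full graph with zero momentum, contrary to the hypothesis. The same holds on the right.

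Insert \eqref{eq_Dsplit} for each cut line, and label its local part by $\mu_i=0$. At fixed small $q=(\mb q_1,\dots,\mb q_D)$, integrate over the times and over the loops inside L and R. The result is
\begin{equation}
\label{eq_softint}
\sum_{\mu_i\in\{0,\pm\ii\wt\nu_i\}}F_{\bm\mu}(q)\prod_iq_i^{2\mu_i}.
\end{equation}
Here we let $\mb P=\sum_i\mb q_i$ enter at one chosen vertex of L and leave at one of R, and regard the other external variables as parameters. The routing argument applies to the two subgraphs, since for small $q$ the growth in \eqref{eq_f} is dominated by $e^{-E_vz_v}$. Thus each $F_{\bm\mu}$ is holomorphic and bounded in a complex ball $\|q\|\leq Q_0$, and holomorphic in the parameters. All estimates below are locally uniform in these parameters. When no $\mu_i$ is zero, the time integrals and SK sums separate:
\begin{equation}
\label{eq_Ffact}
F_{\bm\mu}=\GL_{\bm\mu}\,\GR_{\bm\mu}\prod_i\frac{\Gamma^2(-\mu_i)}{4^{1+\mu_i}\pi}.
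\end{equation}
For $D=1$ this proves the theorem, so let $D\geq2$.

On $A_0$ we have $\sum_i\mb q_i=\mb 0$. Put $\rho=\|q\|$ and
\begin{equation}
u_i(q)=\frac{\eta(2\sqrt D\,q_i/\rho)}{\sum_j\eta(2\sqrt D\,q_j/\rho)} .
\end{equation}
The denominator is at least 1, because the largest $q_j$ is at least $\rho/\sqrt D$. The $u_i$ sum to 1. They are smooth for $\rho>0$, even, and homogeneous of degree 0, and $u_i=0$ when $q_i\leq\rho/(2\sqrt D)$.

Choose $Q<Q_0/2$ so small that the channel momenta of both subgraphs stay away from zero for $\rho\leq2Q$. In that range, send $u_i\mb P$ through cut line $i$, and complete the routing inside L and R by \eqref{eq_R} for the subgraphs. For $\rho\geq Q$ the cut lines cannot all be small, so \eqref{eq_R} for the full graph is well defined when $\delta$ is small. Interpolate smoothly between the two fields on $Q\leq\rho\leq2Q$. Finally, to make the field smooth at $\rho=0$, pick any cut line $i_0$ and replace $u_i$ by
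\begin{equation}
\label{eq_utilde}
\wt u_i=\eta(2\rho/Q)\,u_i+\big[1-\eta(2\rho/Q)\big]\delta_{ii_0},
\end{equation}
which changes nothing for $\rho\geq Q$.

The resulting field is admissible on $\rho\geq Q$, so that region contributes an analytic function. The image of $\rho<Q$ is the set of all line momenta with $q\in\Omega_Q(\mb P)$. Here $\Omega_Q(\mb P)$ is the region enclosed by the surface $\{q+u(q)\mb P:\rho=Q\}$, and it does not depend on $i_0$. We are left with the integral of \eqref{eq_softint} over $\Omega_Q(\mb P)$.

If a term of \eqref{eq_softint} has $\mu_i=0$, change variables using \eqref{eq_utilde} with $i_0=i$. Any other cut line $j$ is then unshifted whenever $q_j\leq Q/(4\sqrt D)$, and line $i$ has no singular factor. Such a term is analytic. Only the terms \eqref{eq_Ffact} remain.

\paragraph{Scaling.}
Fix one of these terms, and expand $F_{\bm\mu}=\sum_nF_n$ in homogeneous polynomials of degree $n$. Cauchy's estimate gives $|F_n(q)|\lesssim(\|q\|/Q_0)^n$. For real $\mb P$ with $P<\epsilon Q$, where $\epsilon$ is small and depends only on $D$, we may integrate term by term. Define
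\begin{equation}
J_n(Q,\mb P)=\int_{\Omega_Q(\mb P)}[\di q]\,F_n(q)\prod_iq_i^{2\mu_i},\qquad[\di q]=(2\pi)^3\delta^3\Big(\mb P-\sum_i\mb q_i\Big)\prod_i\frac{\di^3\mb q_i}{(2\pi)^3}.
\end{equation}
Since $F_n$ is a polynomial, $J_n$ is defined for arbitrarily large $Q$. Parametrizing a shell by $q+u(q)\mb P$ and using homogeneity, we get
\begin{equation}
\label{eq_RG}
Q\,\partial_QJ_n=Q^{2M+n}g_n(\mb P/Q),
\end{equation}
where $g_n$ is the integral of the transformed integrand over the sphere $\rho=1$. By the support property of $u_i$, the function $g_n(\mb y)$ is holomorphic for $\|\mb y\|\leq2\epsilon$, where $|g_n|\lesssim(2/Q_0)^n$. Because $u_i$ is even, $g_n(-\mb y)=(-1)^ng_n(\mb y)$.

Write $g_n=\sum_mg_{nm}$, with $g_{nm}$ a homogeneous polynomial of degree $m$ and $n-m$ even. Integrating \eqref{eq_RG} gives
\begin{equation}
\label{eq_Jsplit}
J_n(Q,\mb P)=N[F_n](\mb P)+\sum_m\frac{Q^{2M+n-m}}{2M+n-m}\,g_{nm}(\mb P),
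\end{equation}
with $N[F_n]$ independent of $Q$. The denominators are bounded away from zero, since $M\notin\mathbb Z$ and $n-m$ is even. The term $(n,m)$ is therefore $\lesssim(2Q/Q_0)^n\,2^{-m}$ for complex $\mb P$ with $\|\mb P\|<\epsilon Q$. The sum over both $n$ and $m$ is holomorphic, and we include it in $\mathcal G_{\rm an}$.

What remains is $\sum_nN[F_n]$. Rescaling $Q$ and $\mb P$ together shows that $N[F_n]$ is homogeneous of degree $2M+n$. It also has parity $(-1)^n$. A function with these two properties that is smooth at the origin must vanish. Otherwise it would be a polynomial of degree $2M+n$, and its parity would force $M\in\mathbb Z$. It is thus enough to find $N[F_n]$ modulo smooth functions.

\paragraph{The homogeneous terms.}
By linearity, take $F_n=\prod_iH_i(\mb q_i)$ with homogeneous polynomials $H_i$. We use the Fourier transform
\begin{equation}
\label{eq_FT}
\int\frac{\di^3\mb q}{(2\pi)^3}\,q^{2\mu}e^{\ii\mb q\cdot\mb x}=c(\mu)\,(\mb x^2)^{-3/2-\mu},\qquad c(\mu)=\frac{4^\mu\,\Gamma(\frac32+\mu)}{\pi^{3/2}\,\Gamma(-\mu)},\qquad\mb x\neq\mb 0 .
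\end{equation}
Let $\chi$ be a smooth function of compact support with $\chi(\mb q)=1$ for $q\leq2Q$. Inserting $\chi$ into \eqref{eq_FT} makes the transform smooth. It changes the transform and its derivatives at large $\mb x$ only by rapidly decreasing terms.

Consider $\int[\di q]\prod_i\chi(\mb q_i)H_i(\mb q_i)q_i^{2\mu_i}$. It differs from $J_n$ by an integral over the complement of $\Omega_Q(\mb P)$, which is smooth in $\mb P$ after the substitution $q\to q+u(q)\mb P$. It is also a convolution. Up to rapidly decreasing terms, its Fourier transform at large $\mb x$ is $\prod_ic(\mu_i)$ times the left side of
\begin{equation}
\label{eq_key}
\prod_i\Big[H_i(-\ii\nabla)(\mb x^2)^{-3/2-\mu_i}\Big]=\sum_{0\leq j\leq n/2}Y_j(-\ii\nabla)\,(\mb x^2)^{-3/2-M-j}.
\end{equation}
This identity holds for suitable harmonic polynomials $Y_j$ of degree $n-2j$. To see it, write the left side as $(\mb x^2)^{-3/2-M-n}$ times a homogeneous polynomial of degree $n$, and decompose the latter into terms $(\mb x^2)^j\times$harmonic. For harmonic $Y$ of degree $l$, one has
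\[
Y(\nabla)(\mb x^2)^s=2^ls(s-1)\cdots(s-l+1)\,Y(\mb x)\,(\mb x^2)^{s-l}.
\]
The prefactor is nonzero for $\re s<0$, which proves \eqref{eq_key}.

By \eqref{eq_FT}, the $j$th term on the right of \eqref{eq_key} is the large-$\mb x$ form of the transform of $\chi(\mb P)Y_j(\mb P)P^{2M+2j}/c(M+j)$. Two functions whose transforms differ by a rapidly decreasing function differ by a smooth function. Using $c(M+j)=(-1)^j(2M+2)_{2j}\,c(M)$, we conclude that
\begin{equation}
\label{eq_N}
N[F_n]=\frac{\prod_ic(\mu_i)}{c(M)}\,P^{2M}\sum_j\frac{(-P^2)^j\,Y_j(\mb P)}{(2M+2)_{2j}} .
\end{equation}

\paragraph{Resummation.}
Choose the first axis along $\mb P$. Put $\mb q=(q_\parallel,\ii\mb q_\perp)$ and $\mb x=(\ii t,\mb x_\perp)$, with real $q_\parallel,\mb q_\perp,\mb x_\perp$ and $t>|\mb x_\perp|$. Then $e^{\ii\mb q\cdot\mb x}=e^{-q_\parallel t-\mb q_\perp\cdot\mb x_\perp}$, and for $\re\mu>-1$,
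\begin{equation}
\label{eq_LT}
\int_{q_\parallel>|\mb q_\perp|}\di q_\parallel\,\di^2\mb q_\perp\;q^{2\mu}e^{\ii\mb q\cdot\mb x}=2\pi\Gamma(2+2\mu)\,(-\mb x^2)^{-3/2-\mu}.
\end{equation}
This is elementary at $\mb x_\perp=\mb 0$ and follows in general by $SO(1,2)$ invariance.

Convolve the $D$ functions $H_i(\mb q_i)q_i^{2\mu_i}/[2\pi\Gamma(2+2\mu_i)]$, each supported on this cone. By \eqref{eq_LT}, the Laplace transform of the convolution is the left side of \eqref{eq_key} with $\mb x^2$ replaced by $-\mb x^2$. Since $\sum_i(\frac32+\mu_i)=\frac32+M$, Eq.\ \eqref{eq_key} remains true under this replacement if its $j$th term is multiplied by $(-1)^j$. Applying \eqref{eq_LT} to the right side and using uniqueness of the Laplace transform, we find that the convolution is
\[
\sum_j\frac{(-1)^j\,Y_j(\mb q)\,q^{2M+2j}}{2\pi\Gamma(2+2M+2j)} .
\]
Both expressions are continuous inside the cone, so we may set $\mb q=\mb P$. Rescaling the integration variables by $P$ gives the integral \eqref{eq_avg}, and hence
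\begin{equation}
\label{eq_mom}
\la F_n\ra_{\bm\mu}=\sum_j\frac{(-P^2)^j\,Y_j(\mb P)}{(2M+2)_{2j}} .
\end{equation}
This is the sum in \eqref{eq_N}. In particular $\la1\ra_{\bm\mu}=1$.

On the set \eqref{eq_PS} we have $\|q\|\leq\sqrt2P$, so $\sum_nF_n$ converges uniformly there for small $P$. Therefore
\begin{equation}
\sum_nN[F_n]=\frac{\prod_ic(\mu_i)}{c(M)}\,P^{2M}\,\la F_{\bm\mu}\ra_{\bm\mu}.
\end{equation}
Inserting \eqref{eq_Ffact} gives \eqref{eq_main} and \eqref{eq_melon}.

Finally, \eqref{eq_mom} shows that $\la F_n\ra$ is a homogeneous polynomial of degree $n$ in $\mb P$. For real $\mb P$ it is $\lesssim(\sqrt2P/Q_0)^n$. By polarization, such a bound extends to complex $\mb P$ at the cost of a fixed constant to the power $n$. Thus $\la F_{\bm\mu}\ra$ is holomorphic near $\mb P=\mb 0$, and the proof is complete. \hfill$\square$

\subsection{Discussions}
\label{sec_disc}

\paragraph{A universal subleading formula.}
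Let $\Delta_i=\frac32+\mu_i$ and $\Delta=\sum_i\Delta_i$. The first two moments of the average are computed in App.\ \ref{app_mom}. With $F=\GL_{\bm\mu}\GR_{\bm\mu}$, Taylor's theorem gives
\begin{equation}
\label{eq_NLO}
\la F\ra=\bigg[1+\frac{(2\Delta-1)P^aP^b-\Delta P^2\delta^{ab}}{2\Delta^2(2\Delta-1)(\Delta+1)}\sum_{i,j}\big(\Delta\Delta_i\delta_{ij}-\Delta_i\Delta_j\big)\frac{\partial^2}{\partial q_i^a\,\partial q_j^b}\bigg]F\,\bigg|_{\mb q_i=\frac{\Delta_i}{\Delta}\mb P}+\order{P^3}.
\end{equation}
Through first order in $P$, each branch of the signal is therefore still a single product, with the soft momentum shared among the cut lines in proportion to their scaling dimensions.

\paragraph{The regulator.}
If both subgraphs are trees, $\Lambda$ enters $\mathcal G_{\rm NL}$ only through Gaussians on a compact set, and we may send $\Lambda\to\infty$ there. This includes every polygon. For a polygon the remainder can also be controlled. At large loop momentum $\ell$, insert \eqref{eq_Dbound} and rescale $z_v=y_v/\ell$. With $\lambda=\sum_v\lambda_v$ and some $c>0$,
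\begin{equation}
|W|\lesssim\ell^{-\lambda}\int\prod_v\frac{\di y_v\,y_v^{\lambda_v-1}}{1+y_v}\,e^{-cy_v/\ell-c|y_v-y_{v+1}|}\lesssim\ell^{-\lambda}\Big[1+\int_1^\infty\di y\,y^{\lambda-2V}e^{-cy/\ell}\Big].
\end{equation}
This is $\order{\ell^{-\min(\lambda,2V-1)}\log\ell}$. For $V\geq3$ and $\lambda>3$, the hard region thus converges uniformly, and all of Theorem 1 holds at $\Lambda=\infty$. The triangle and box of Sec.\ \ref{sec_4pt} satisfy this condition. For graphs with ultraviolet divergences the theorem holds at each finite $\Lambda$, and we do not address renormalization.

\paragraph{Scope.}
The condition $E_v>0$ is essential for the holomorphy of $F_{\bm\mu}$. It excludes vertices without external legs. It also excludes the squeezed bispectrum, in which a vertex energy vanishes together with $P$. Local signals, which are nonanalytic in ratios of energies, are contained in $\mathcal G_{\rm an}$.

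\section{One-Loop Signals at Finite Momentum Ratios}
\label{sec_finite}

\subsection{The one-loop formula and its domain}

Consider a polygon with vertices $1,\dots,V$ in cyclic order. Let $\mb P_n=\mb K_1+\cdots+\mb K_n$, ${\rm L}=\{1,\dots,N\}$, and $\mb P=\mb P_N$. Cut line 1 joins vertices $1$ and $V$, and cut line 2 joins $N$ and $N+1$. For $n\neq N,V$, the line from $n$ to $n+1$ carries $\bm\ell_n=\mb P_n-\mb q_1$. We call these lines \emph{hard}, and we set $\Lambda=\infty$.

Let $b$ and $\psi$ be the length and azimuth of $\mb b_1$, and let $x=x_1$. Solving $r_1^2=x^2-b^2$ and $r_2^2=(1-x)^2-b^2$ gives
\begin{equation}
x=\tfrac12(1+r_1^2-r_2^2),\qquad b=\tfrac12\sqrt{[1-(r_1+r_2)^2][1-(r_1-r_2)^2]},
\end{equation}
with $b\,\di b\,\di x=r_1r_2\,\di r_1\di r_2$. The signal becomes
\begin{equation}
\label{eq_1loop}
\boxed{\;\mathcal G_{\rm NL}=\sum_{\mu_1,\mu_2}\frac{\mathcal M_{\bm\mu}(P)\,\Gamma(5+2\mu_1+2\mu_2)}{\Gamma(2+2\mu_1)\Gamma(2+2\mu_2)}\int\limits_{\substack{r_1,r_2\geq0\\r_1+r_2\leq1}}\!\!\di r_1\di r_2\;r_1^{1+2\mu_1}r_2^{1+2\mu_2}\int_0^{2\pi}\frac{\di\psi}{2\pi}\;\GL_{\bm\mu}\GR_{\bm\mu}.\;}
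\end{equation}
The two trees are evaluated at cut energies $q_i=r_iP$ and at hard energies given by
\begin{equation}
\label{eq_ell}
\ell_n^2=w_n-2\ii y_n\cos(\psi-\psi_n),\qquad w_n=P_n^2-2x\,\mb P_n\cdot\mb P+q_1^2,\qquad y_n=bP\,|\mb P_{n\perp}| .
\end{equation}
Here $\mb P_{n\perp}$ is the part of $\mb P_n$ transverse to $\mb P$, and $\psi_n$ is its azimuth.

\paragraph{Theorem 2 (Domain of validity).}
\emph{Let $P>0$ and $E_v\geq|\mb K_v|$, and let the total energy of each side exceed $P$.}
\begin{enumerate}
\item[(a)] \emph{Suppose that every hard line satisfies}
\begin{equation}
\label{eq_acute}
\mb P_n\cdot(\mb P_n-\mb P)>0,
\end{equation}
\emph{that is, $\mb P_n$ lies outside the ball with diameter $[\mb 0,\mb P]$. Then \eqref{eq_1loop} converges absolutely, including its time integrals, and is the real-analytic continuation of the signal from $P\to0$.}
\item[(b)] \emph{Suppose instead that each side has at most two vertices, that $\mb P_{n\perp}\neq\mb 0$ for each hard line, and that these vectors are not antiparallel if there are two. Choose $\psi_0$ with $\cos(\psi_n-\psi_0)>0$ for each hard line. Then the real-analytic continuation of the signal is \eqref{eq_1loop} with $\psi$ integrated along}
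\begin{equation}
\label{eq_contour}
\psi=t-\ii\zeta\sin(t-\psi_0),\qquad0\leq t\leq2\pi,
\end{equation}
\emph{for any sufficiently large $\zeta$. The trees are continued in $\ell_n$ as described in the proof.}
\end{enumerate}

For a 4-point box with $P=k_s=|\mb k_1+\mb k_2|$, condition \eqref{eq_acute} reads $k_s^2<\min(k_1^2+k_2^2,\,k_3^2+k_4^2)$. It already includes the fully symmetric configuration, where $k_s^2=\frac43k_i^2$. Part (b) covers every configuration in which the four momenta are not coplanar.

\subsection{Proof}

\paragraph{Bounds on the hard energies.}
Fix a hard line. Put $a=|\mb P_n|$, $a'=|\mb P_n-\mb P|$, and $s=\mb P_n\cdot(\mb P_n-\mb P)>0$. Using $q_1^2-q_2^2=(2x-1)P^2$, we can write $w_n$ in two ways:
\begin{equation}
w_n=q_1^2+(1-2x)a^2+2xs=q_2^2+(2x-1)a'^2+2(1-x)s .
\end{equation}
The first form is positive for $x\leq\frac12$ and the second for $x\geq\frac12$. For all $x\in[0,1]$, they also give $w_n+a^2>q_1^2$ and $w_n+a'^2>q_2^2$. Since $(\re\ell_n)^2\geq\re\ell_n^2=w_n$, it follows that
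\begin{equation}
\label{eq_tri}
\re\ell_n\geq\sqrt{w_n}>0,\qquad a+\sqrt{w_n}>q_1,\qquad a'+\sqrt{w_n}>q_2 .
\end{equation}

\paragraph{Convergence of the time integrals.}
By \eqref{eq_Dbound} and \eqref{eq_f}, the integrand of the left tree is $\lesssim e^{-U}\prod_vz_v^{\lambda_v-1}$, where
\begin{equation}
U(z)=\sum_{v=1}^NE_vz_v+\sum_{n=1}^{N-1}|z_n-z_{n+1}|\,\re\ell_n-q_1z_1-q_2z_N .
\end{equation}
Let $1_S$ be the indicator of a set of vertices and let $S_t=\{v:z_v>t\}$. Then $U(z)=\int_0^\infty\di t\,U(1_{S_t})$. Moreover, $U(1_S)$ is a sum over the maximal intervals in $S$. There are four kinds of interval.
\begin{itemize}
\item An interval containing neither $1$ nor $N$ gives only positive terms.
\item The interval $[1,n]$ with $n<N$ gives at least $|\mb P_n|+\re\ell_n-q_1>0$, by \eqref{eq_tri}.
\item The interval $[n+1,N]$ with $n\geq1$ gives at least $|\mb P_n-\mb P|+\re\ell_n-q_2>0$.
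\item The interval $[1,N]$ gives at least $E_1+\cdots+E_N-P>0$, because $q_1+q_2\leq P$.
\end{itemize}
The phase space is compact, so $U\geq c\max_vz_v$ on it for some $c>0$. The right tree is treated identically. These strict inequalities survive small complex changes of the external variables, so \eqref{eq_1loop} is real analytic.

Any point of the domain is connected within it to the soft limit. First raise the $E_v$ sufficiently. Then send $\mb P\to t\mb P$ with $t$ decreasing to zero and the other $\mb P_n$ fixed, which preserves \eqref{eq_acute}. This proves (a).

\paragraph{Continuation of a two-vertex tree.}
Let the two vertices have energies $E,E'$ and carry the cut energies $q_1,q_2$, and let $\ell$ be the hard energy. Rotate both $z$ variables by a common phase $e^{-\ii\vartheta}$ with $|\vartheta|<\pi/2$. The preceding estimate shows convergence if the four numbers
\begin{equation}
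\ell,\qquad\ell+E-q_1,\qquad\ell+E'-q_2,\qquad E+E'-q_1-q_2
\end{equation}
have positive real part after multiplication by $e^{-\ii\vartheta}$. The allowed $\vartheta$ form an interval, and by Cauchy's theorem they all give the same value.

The last of the four numbers is positive. If $\pm\mathrm{Im}\,\ell>0$, then $\vartheta$ close to $\pm\pi/2$ is allowed. If $\ell$ is real and exceeds $\ell_*=\max(0,q_1-E,q_2-E')$, then $\vartheta=0$ is allowed. The tree is therefore holomorphic in all its energies near any point with
\begin{equation}
\label{eq_cutplane}
\ell^2\notin(-\infty,\ell_*^2].
\end{equation}

\paragraph{Deformation of the azimuthal contour.}
On the contour \eqref{eq_contour}, with $g=\zeta\sin(t-\psi_0)$,
\begin{equation}
\ell_n^2=w_n+2y_n\sin(t-\psi_n)\sinh g-2\ii y_n\cos(t-\psi_n)\cosh g .
\end{equation}
This is real only if $y_n=0$ or $t=\psi_n\pm\pi/2$. Hence \eqref{eq_cutplane} holds on the whole contour if
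\begin{equation}
\label{eq_zeta}
w_n+2y_n\sinh\big[\zeta\cos(\psi_n-\psi_0)\big]>\ell_*^2 .
\end{equation}
At $b=0$ we have $\sqrt{w_n}=|\mb P_n-x\mb P|$, $q_1=xP$, and $q_2=(1-x)P$. Because $\mb P_n$ is off the axis, the triangle inequality gives $w_n>\ell_*^2$ strictly. By compactness this persists for $b$ below some $b_0>0$, where \eqref{eq_zeta} holds for every $\zeta\geq0$. For $b\geq b_0$, $y_n$ is bounded below by a positive constant, and \eqref{eq_zeta} holds for large $\zeta$.

The deformed integral thus runs over a compact set on which the integrand is holomorphic in the external variables, so it is real analytic. The left side of \eqref{eq_zeta} is nondecreasing in $\zeta$, and the allowed $\psi_0$ form an interval. By Cauchy's theorem, the result is independent of the allowed choices of both. Where \eqref{eq_acute} also holds, \eqref{eq_tri} shows that $\zeta=0$ is allowed, and we recover (a). The domain in (b) is connected and overlaps that in (a), which completes the proof. \hfill$\square$

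\section{Applications: Bubble, Triangle, and Box}
\label{sec_4pt}

We now treat the 4-point graphs of \cite{Qin:2023bjk}. A single scalar $\sigma$ runs in the loop, with couplings $\frac12a^3\varphi'\sigma^2$ and $\frac14a^2\varphi'^2\sigma^2$, where $a=-1/\tau$. These have $p_v=-2$ and $p_v=0$, respectively. The correlator is $\mathcal T=\mathcal G/(16k_1k_2k_3k_4)$, with an extra factor $\frac12$ for the bubble. We take $\mb P=\mb k_s=\mb k_1+\mb k_2$, and the box has cyclic order $1234$. Let $\theta_1,\theta_4$ be the angles of $\mb k_1,\mb k_4$ from $\mb k_s$, and let $\phi$ be the angle between their transverse parts.

\subsection{The tree subgraphs}

Consider a side with two cubic vertices, and use \eqref{eq_Drot} with $\mu=\mu_1$ for its hard line. After rotation, vertex $i$ carries the phase $-\ii\sa_ie^{-\ii\pi\sa_i\mu_i/2}$. The $\mathrm{KK}$ term then cancels in the sum over $\sa_1$, and the $\mathrm{KI}$ term acquires the factor $-2\sin[\pi(\mu_1+\mu_2)/2]$. A quartic vertex gives the same factor with the opposite sign. Only $\mu_1=\mu_2\equiv\mu$ survives, and
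\begin{align}
\label{eq_T1}
\mathcal G^{(1)}&=2\sin\pi\mu\int_0^\infty\di z\,z^{3+2\mu}e^{-k_{12}z}j_\mu(q_1z)j_\mu(q_2z),\\
\label{eq_T2}
\mathcal G^{(2)}&=-2\sin\pi\mu\int_0^\infty\prod_{i=1}^2\Big[\di z_i\,z_i^{1+\mu}e^{-k_iz_i}j_\mu(q_iz_i)\Big]\mathrm K_\mu(\ell z_>)\mathrm I_\mu(\ell z_<).
\end{align}
The superscript counts vertices. The right subgraphs follow from $(k_1,k_2)\to(k_4,k_3)$. With Theorem 2, these expressions give all three signals at every non-coplanar configuration. Below we set $\mu=\ii\wt\nu$; the other branch is the complex conjugate.

For $k_s<\min_ik_i$, the time integrals in \eqref{eq_T2} can be done (App.\ \ref{app_tree}):
\begin{align}
\label{eq_T2spec}
\mathcal G^{(2)}&=-\frac{2^{3+2\mu}}{\pi}\Gamma^2(\tfrac32+\mu)\sin(\pi\mu)\,k_1k_2\int_0^\infty\frac{\di\omega\,\omega^{1+2\mu}}{\omega^2+\ell^2}\,S(k_1,q_1)S(k_2,q_2),\\
\label{eq_S}
S(k,q)&=A^{-3/2-\mu}\,{}_2\mathrm F_1\Big(\frac{3+2\mu}4,\frac{5+2\mu}4;1+\mu;-\frac{4\omega^2q^2}{A^2}\Big),\qquad A=k^2+\omega^2-q^2 .
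\end{align}
At $k_s=0$ we have $k_1=k_2=\ell\equiv k$, and the integrand is proportional to $\omega^{1+2\mu}(k^2+\omega^2)^{-4-2\mu}$. Euler's beta integral gives
\begin{equation}
\label{eq_m}
\mathcal G^{(2)}_0=-\frac{8(2+\mu)\Gamma(2+2\mu)\sin\pi\mu}{(3+2\mu)\,k_{12}^{4+2\mu}},\qquad m_j=\frac{(3+\mu)_j}{(4+2\mu)_j},
\end{equation}
where $m_j$ is the normalized moment of $[k^2/(k^2+\omega^2)]^j$ with this weight. The first expression reproduces the second-order pinch coefficient of \cite{Qin:2023bjk}.

\subsection{Helicity decomposition of the box}

In \eqref{eq_T2spec} the azimuth enters only through $1/(\omega^2+\ell^2)$. For $w>0$ and $y\geq0$,
\begin{equation}
\frac1{w-2\ii y\cos\psi}=\sum_{h\in\mathbb Z}\frac{(\ii\xi)^{|h|}e^{\ii h\psi}}{\sqrt{w^2+4y^2}},\qquad\xi=\frac{2y}{w+\sqrt{w^2+4y^2}}<1 .
\end{equation}
For the left hard line, \eqref{eq_ell} gives
\begin{equation}
w=\omega^2+(1-x)k_1^2+xk_2^2-(x-r_1^2)k_s^2,\qquad y=b\,k_sk_1\sin\theta_1 .
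\end{equation}
Define
\begin{equation}
X_h(k_1,k_2)=\int_0^\infty\di\omega\,\frac{\omega^{1+2\mu}\,\xi^{h}}{\sqrt{w^2+4y^2}}\,S(k_1,q_1)S(k_2,q_2).
\end{equation}
The right hard line has $\mb P_3=-\mb k_4$, so $\psi_1-\psi_3=\phi+\pi$. The $\psi$ integral pairs opposite harmonics, and the shift by $\pi$ cancels the factors of $\ii$. For $k_s<\min_ik_i$ we obtain
\begin{equation}
\label{eq_box}
\boxed{\;[\mathcal T_{\rm box}]_{\rm NL}=\frac{4^{1+2\mu}}{\pi^2}\Gamma^4(\tfrac32+\mu)\sin^2(\pi\mu)\,\mathcal M_{\mu\mu}(k_s)\sum_{h\in\mathbb Z}e^{\ii h\phi}\Big\la X_{|h|}(k_1,k_2)X_{|h|}(k_4,k_3)\Big\ra+\text{c.c.}\;}
\end{equation}
The sum converges geometrically, since $\xi$ is uniformly below 1.

Write \eqref{eq_box} as its leading soft term times $\mathcal A_0+2\sum_{h\geq1}\mathcal A_h\cos h\phi$, plus the complex conjugate. As $k_s\to0$ we have $\xi\simeq y/(k^2+\omega^2)$, so
\[
X_h=X_0\,m_h\,\big(2bk_s\sin\theta_1/k_{12}\big)^h\big[1+\order{k_s}\big].
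\]
The moment $\la b^{2h}\ra$ is given by \eqref{eq_selberg}. For every $h$, therefore,
\begin{equation}
\label{eq_Ah}
\mathcal A_h=\frac{h!\,\big[(3+\mu)_h(\frac32+\mu)_h\big]^2}{\big[(4+2\mu)_h\big]^2(\frac52+2\mu)_h(3+2\mu)_{2h}}\Big(\frac{4k_s^2\sin\theta_1\sin\theta_4}{k_{12}k_{34}}\Big)^h\big[1+\order{k_s}\big].
\end{equation}
None of these coefficients vanishes. A loop of scalars exchanges every helicity, with helicity $h$ first appearing at relative order $k_s^{2h}$.

\subsection{The complete first correction}

Set $k=k_{12}/2$, $\varepsilon=(k_1-k_2)/k_{12}$, and $d=\ell^2/k^2-1$. Both $\varepsilon$ and $d$ are $\order{k_s}$. Expanding \eqref{eq_T2spec} with the help of \eqref{eq_m} gives
\begin{align}
\label{eq_exp}
\frac{\mathcal G^{(2)}}{\mathcal G^{(2)}_0}&=1-m_1d+m_2d^2+\frac{(3+2\mu)m_1}4\,\frac{q_1^2+q_2^2}{k^2}+\big[(3+2\mu)(2m_2-m_1)-1\big]\varepsilon^2+\order{k_s^3},\\
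d&=2\varepsilon(1-2x)+\varepsilon^2-(x-r_1^2)\frac{k_s^2}{k^2}-2\ii b\,\frac{k_sk_1\sin\theta_1}{k^2}\cos(\psi-\psi_1).
\end{align}
Here $(k_sk_1\sin\theta_1)^2/k^4=k_s^2/k^2-4\varepsilon^2+\order{k_s^4}$. From \eqref{eq_selberg}, $\la x\ra=\frac12$ and
\begin{equation}
\la r_i^2\ra=\frac{1+\mu}{5+4\mu},\qquad\la b^2\ra=\frac{3+2\mu}{4(2+\mu)(5+4\mu)},\qquad\big\la(x-\tfrac12)^2\big\ra=\frac{1+\mu}{4(2+\mu)(5+4\mu)} .
\end{equation}
Averaging \eqref{eq_exp}, and likewise the expansion of \eqref{eq_T1}, we find through second order
\begin{equation}
\frac{\la\mathcal G^{(1)}\ra}{\mathcal G^{(1)}_0}=1+\alpha\frac{k_s^2}{k_{12}^2},\qquad
\frac{\la\mathcal G^{(2)}\ra}{\mathcal G^{(2)}_0}=1+C_{12},\qquad C_{12}=(\beta+\gamma)\frac{k_s^2}{k_{12}^2}+\frac{(4+\mu)\,\varepsilon^2}{(2+\mu)^2(5+2\mu)},
\end{equation}
where
\begin{equation}
\alpha=\frac{(2+\mu)(5+2\mu)}{5+4\mu},\quad\beta=\frac{(1+\mu)(3+\mu)(3+2\mu)}{(2+\mu)(5+4\mu)},\quad\gamma=\frac{2(1+\mu)(3+\mu)^2(3+2\mu)}{(2+\mu)^2(5+2\mu)(5+4\mu)} .
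\end{equation}
The coefficient $\beta$ comes from the $q_i^2$ term, and $\gamma$ from the terms in $d$. All three of $\alpha,\beta,\gamma$ agree with the values obtained from Mellin-Barnes residues in \cite{Qin:2023bjk}. The coefficient of $\varepsilon^2$ was not computed there. It coincides with the corresponding coefficient in the triangle bispectrum of \cite{Xianyu:2026}.

For the bubble and the triangle, the corrections from the two sides add at this order. For the box there is also the cross term $m_1^2\la d_{\rm L}d_{\rm R}\ra$. To leading order $\varepsilon_{\rm L}=k_s\cos\theta_1/k_{12}$ and $\varepsilon_{\rm R}=-k_s\cos\theta_4/k_{34}$, and we get
\begin{align}
\label{eq_boxNLO}
\frac{\la\GL\GR\ra}{\GL_0\GR_0}={}&1+C_{12}+C_{34}+\frac{(3+\mu)^2}{2(2+\mu)^3(5+4\mu)}\,\frac{k_s^2}{k_{12}k_{34}}\n\\
&\times\Big[(3+2\mu)\sin\theta_1\sin\theta_4\cos\phi-2(1+\mu)\cos\theta_1\cos\theta_4\Big]+\order{k_s^3}.
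\end{align}

Ref.\ \cite{Qin:2023bjk} takes the $s$-channel signals to be independent of $k_t=|\mb k_1+\mb k_4|$. For the box this does not hold: the $\cos\phi$ term is present even at $k_1=k_2$ and $k_3=k_4$. The square bracket in \eqref{eq_boxNLO} does cancel against the box with $\mb k_3\leftrightarrow\mb k_4$, so the $\order{k_s^2}$ formula of \cite{Qin:2023bjk} is correct for the sum of the two graphs. Even helicities do not cancel. By \eqref{eq_Ah}, the sum contains the relative contribution
\begin{equation}
2\mathcal A_2\cos2\phi\simeq\frac{(3+\mu)(4+\mu)^2(3+2\mu)}{(2+\mu)^3(5+2\mu)(5+4\mu)(7+4\mu)}\,\frac{k_s^4}{k_{12}^2k_{34}^2}\sin^2\theta_1\sin^2\theta_4\cos2\phi .
\end{equation}
This is the angular pattern of helicity-2 exchange, produced here by scalars alone.

\section{Conclusions and Outlook}

We have shown that the factorization of nonlocal signals becomes exact once the product of subgraphs is averaged over a compact complex phase space. The formula holds for bulk-free scalar graphs at any loop order, with an analytic remainder. At one loop it converges in an explicit region of finite momentum ratios, and for the bubble, triangle, and box it extends to all non-coplanar configurations. Applied to the box, it yields an infinite tower of angular harmonics with closed-form leading coefficients.

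Several questions remain. Vertices without external legs allow competing cuts \cite{Qin:2023nhv} and need a separate analysis. We have proved the continuation beyond \eqref{eq_acute} only for sides with at most two vertices. Lines with spin or chemical potential contain helicity projectors that are singular at zero momentum, so the weight in \eqref{eq_avg} would have to be modified. It would also be useful to have a comparable formula for local signals of general graphs.

\appendix

\section{Moments of the Phase-Space Average}
\label{app_mom}

For $D=2$, let $t_\pm=x\pm b$, so that $0\leq t_-\leq t_+\leq1$. Then $r_1^2=t_+t_-$, $r_2^2=(1-t_+)(1-t_-)$, and $2b=t_+-t_-$. The moments are instances of the two-dimensional Selberg integral \cite{Forrester:2007}. For parameters with positive real parts, it reads
\begin{align}
&\int_{[0,1]^2}\di t_+\di t_-\,(t_+t_-)^{a_1-1}\big[(1-t_+)(1-t_-)\big]^{a_2-1}|t_+-t_-|^{2g}\n\\
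&\qquad=\frac{\Gamma(a_1)\Gamma(a_2)\Gamma(a_1+g)\Gamma(a_2+g)\Gamma(1+2g)}{\Gamma(a_1+a_2+g)\Gamma(a_1+a_2+2g)\Gamma(1+g)} .
\end{align}
Take $a_1=1+\mu_1+m$, $a_2=1+\mu_2+n$, and $g=h+\frac12$. With $\Delta_i=\frac32+\mu_i$ and $\Delta=\Delta_1+\Delta_2$,
\begin{equation}
\label{eq_selberg}
\big\la r_1^{2m}r_2^{2n}b^{2h}\big\ra=h!\,\frac{(\Delta_1-\frac12)_m(\Delta_2-\frac12)_n(\Delta_1)_{m+h}(\Delta_2)_{n+h}}{(\Delta-\frac12)_{m+n+h}\,(\Delta)_{m+n+2h}} .
\end{equation}
Using $2x=1+r_1^2-r_2^2$ and $x^2=r_1^2+b^2$, we find $\la\mb q_1\ra=\Delta_1\mb P/\Delta$ and
\begin{equation}
\la q_1^aq_1^b\ra-\la q_1^a\ra\la q_1^b\ra=\Delta_1(\Delta-\Delta_1)\,\Xi^{ab},\qquad\Xi^{ab}=\frac{(2\Delta-1)P^aP^b-\Delta P^2\delta^{ab}}{\Delta^2(2\Delta-1)(\Delta+1)} .
\end{equation}
For general $D$, Eq.\ \eqref{eq_LT} shows that the total momentum of a group of cut lines has the weight of a single line whose dimension is the sum of their $\Delta_i$. We can thus apply the two-line result to $\mb q_i$, $\mb q_j$, and $\mb q_i+\mb q_j$. The mixed covariance is symmetric in $a,b$ by $O(2)$ invariance about $\mb P$. It therefore equals $(\Delta\Delta_i\delta_{ij}-\Delta_i\Delta_j)\,\Xi^{ab}$, which gives \eqref{eq_NLO}.

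\section{The Two-Vertex Tree}
\label{app_tree}

We use the radial spectral representation, which Chen, Qin, and Yin applied to the triangle in \cite{Chen:2026}. For $\re\ell>0$,
\begin{equation}
\mathrm K_\mu(\ell z_>)\mathrm I_\mu(\ell z_<)=\int_0^\infty\frac{\omega\,\di\omega}{\omega^2+\ell^2}\,\mathrm J_\mu(\omega z_1)\mathrm J_\mu(\omega z_2).
\end{equation}
Since $|\mathrm J_\mu(\omega z)|\lesssim(1+\omega z)^{-1/2}$, the integrations in \eqref{eq_T2} can be interchanged when $q_i<k_i$. Each time integral is then
\begin{equation}
\label{eq_vertex}
\int_0^\infty\di z\,z^{1+\mu}e^{-kz}j_\mu(qz)\mathrm J_\mu(\omega z)=\frac{2k(2\omega)^\mu\,\Gamma(\frac32+\mu)}{\sqrt\pi}\,S(k,q),
\end{equation}
which is the vertex function of \cite{Chen:2026} with one argument made imaginary. At $q=0$ it is Eq.\ 6.623.2 of \cite{GR}. For $q=\ii\omega'$, Gegenbauer's product formula \cite[\S11.41]{Watson} writes $j_\mu(\ii\omega z)j_\mu(\ii\omega'z)$ as the average of $j_\mu(\ii\varpi z)$ over $\theta\in[0,\pi]$ with weight $\sin^{2\mu}\theta$, where $\varpi^2=\omega^2+\omega'^2-2\omega\omega'\cos\theta$. Hence $S$ is the average of $(k^2+\varpi^2)^{-3/2-\mu}$. Expanding in $\cos\theta$, whose $2n$th moment is $(\frac12)_n/(1+\mu)_n$, gives \eqref{eq_S}. Both sides of \eqref{eq_vertex} continue analytically in $q^2$ to $0\leq q<k$, and \eqref{eq_T2spec} follows.

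The expansion used in \eqref{eq_exp} is
\begin{equation}
S(k,q)=\frac1{(k^2+\omega^2)^{3/2+\mu}}\bigg\{1+\frac{(3+2\mu)q^2}{4(1+\mu)}\bigg[\frac{(5+2\mu)k^2}{(k^2+\omega^2)^2}-\frac3{k^2+\omega^2}\bigg]+\order{q^4}\bigg\}.
\end{equation}

\end{document}
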